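\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Yv}{\mathbf{Y}}
\newcommand{\Zv}{\mathbf{Z}}
\newcommand{\Sv}{\mathbf{S}}
\newcommand{\Mv}{\mathbf{M}}
\newcommand{\Tv}{\mathbf{\Theta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Noise Cancellation Approach to Gaussian Broadcast Channels with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elementary proof is given of the coding theorem of Ardestanizadeh, Minero, and Franceschetti for the $k$-receiver Gaussian broadcast channel with feedback, for arbitrary noise covariance and unequal rates. Each receiver forms a geometrically weighted sum of its outputs, and the sender cancels each noise vector from all $k$ sums by the least squares solution of a Vandermonde system. The power and the decoding error then follow from two matrix identities. No control theory is used, and the Riccati equation in the statement of the theorem reduces to one scalar linear equation per matrix entry. The sum rate $\half\log(1+P\phi)$ for independent noises and the largest pre-log $k-r+1$ for noises of rank $r$ are deduced in a few lines each.
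\end{abstract}

\section{Introduction}

Consider a sender with one private message for each of $k$ receivers. Every receiver hears the same input in additive white Gaussian noise (AWGN), the noises may be correlated across receivers, and all outputs are returned to the sender. Ozarow and Leung~\cite{OL} showed that feedback enlarges the capacity region of this broadcast channel (BC) even for independent noises. Ardestanizadeh, Minero, and Franceschetti~\cite{AMF} derived a code for it from linear quadratic Gaussian (LQG) control. Their main theorem states that, for distinct complex numbers $a_1,\ldots,a_k$ outside the unit circle, the rates $\log|a_j|$ are achievable with power $\tr(GK_z)$. Here $K_z$ is the noise covariance and $G$ solves a discrete algebraic Riccati equation (DARE).

Their proof has several stages. It takes a controller from LQG theory, imports an existence and uniqueness result for the DARE, and lets a covariance recursion converge. It then turns stability into mean square error exponents, and turns these into rates by expurgating message points.

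In this paper we prove the theorem directly. Receiver $j$ computes $\sum_i a_j^{-i}Y_{ji}$. Removing one noise vector from these $k$ sums imposes $k$ linear equations on the later inputs, and the sender transmits their solution of least energy. That energy is the power of the code, and the part of the solution cut off by the end of the block is the decoding error. Both are computed in Lemma~\ref{lem:code}, after which Chebyshev's inequality gives achievability. The DARE plays no role in this argument. It enters only in a separate check that our code and its power are those of~\cite{AMF}.

The two applications in~\cite{AMF} also become short. First, for independent noises, the relevant Vandermonde columns are orthogonal, so the power is a geometric sum. This replaces a lemma on circulant Riccati solutions that~\cite{AMF} takes from~\cite{AWKJ}. Next, for correlated noises, we align the first Vandermonde column with the noise, and the pre-log follows from an inequality of the form $g^2\le g$.

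We now credit the related work. The code descends from that of Schalkwijk and Kailath~\cite{SK}, and the control approach for two receivers is due to Elia~\cite{Elia}. Writing the input as a filter of past noise is standard for one receiver~\cite{CP,Kim}. Stabilization by an inverse Gramian is classical~\cite{Kleinman}, as is the linearization by inversion of a Riccati equation without state cost, which we use in Lemma~\ref{lem:dare}. Gastpar, Lapidoth, Steinberg, and Wigger~\cite{GLSW} used successive noise cancellation with an outer code at high power, and found the pre-log for real noises of rank one.

The closest constructions are those of Ahmad et al.~\cite{ACLW} and Malayter et al.~\cite{Malayter}. Both use noise-driven encoders, geometric receiver weights, and a message energy that grows with the block length. They treat independent noises and equal rates, and separate the users by Hadamard spreading. In that case our filter taps have the same magnitudes as those in~\cite{Malayter}, where the power formula~\eqref{eq:p} also appears. The same sum rate has been reached by posterior matching~\cite{TY} and by duality with the multiple access channel~\cite{BSW}. These derivations do not cover the general theorem. Defining the filter by least squares covers all $a_j$ and $K_z$ at once, and needs no initialization phase, spreading code, or separate estimate of the interference.

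Section~\ref{sec:def} fixes the model, and Section~\ref{sec:p2p} illustrates the idea with one receiver. The main theorem is proved in Section~\ref{sec:main}. Sections~\ref{sec:ind} and~\ref{sec:cor} treat independent and correlated noises, and Section~\ref{sec:con} closes the paper.

\section{Definitions}\label{sec:def}

A prime denotes conjugate transpose, and logarithms are to base two. With $B=(1,\ldots,1)^T$, the outputs at time $i\ge1$ are
\[
\Yv_i=BX_i+\Zv_i ,
\]
and receiver $j$ sees the entry $Y_{ji}$. The vectors $\Zv_i$ are i.i.d., zero-mean Gaussian, and independent of the messages. Their covariance $K_z=\E(\Zv_i\Zv_i')$ has positive diagonal and may be singular. On the \emph{real} channel all quantities are real. On the \emph{complex} channel they are complex and the noise is circularly symmetric. Rates are counted per real dimension.

\begin{defn}
A code of length $n$ and rates $(R_1,\ldots,R_k)$ carries independent uniform messages $\Mv=(M_1,\ldots,M_k)$, where $M_j$ takes $\lceil2^{nR_j}\rceil$ values on the real channel and $\lceil2^{2nR_j}\rceil$ values on the complex channel. The input $X_i$ is a function of $\Mv$ and $\Yv^{i-1}=(\Yv_1,\ldots,\Yv_{i-1})$, and receiver $j$ decodes $M_j$ from $Y_{j1},\ldots,Y_{jn}$.
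\end{defn}

\begin{defn}
A rate vector is \emph{achievable with power $P$} if it has codes whose error probability tends to zero as $n\to\infty$ and for which $\limsup_n\frac1n\sum_{i=1}^n\E|X_i|^2\le P$. The supremum of $\sum_jR_j$ over such vectors is $C(P,K_z)$, and the \emph{pre-log} is
\[
\gamma(K_z)=\limsup_{P\to\infty}\frac{C(P,K_z)}{\half\log(1+P)} .
\]
\end{defn}

As in~\cite{AMF}, codes are built for the complex channel. When $K_z$ is real, two real transmissions of $\sqrt2\,\mathrm{Re}\,X_i$ and $\sqrt2\,\mathrm{Im}\,X_i$ simulate one complex transmission with the same $K_z$, average power, and rates.

\section{Cancellation Approach: Point-to-Point Channels}\label{sec:p2p}

This section is motivation only. Let $k=1$, $K_z=1$, and $a>1$, and let the receiver form $\sum_ia^{-i}Y_i$. After time $s$ the sender knows $Z_s$. It can remove $Z_s$ from the sum by adding $x_t$ to the input at each time $s+t$, provided that
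\[
\sum_{t\ge1}a^{-t}x_t=-Z_s .
\]
The solution of least energy is $x_t=-(a^2-1)a^{-t}Z_s$, with mean energy $a^2-1$. One such waveform starts at every time, so the power is $P=a^2-1$.

Now treat the message point as a noise sample at time $0$. The sender cancels it although the channel never added it, so its negative is left in the receiver's sum. Stopping at time $n$ leaves an error of order $a^{-n}$, which corresponds to the rate $\log a=\half\log(1+P)$. With $k$ receivers, the one linear equation above becomes $k$ equations.

\section{Cancellation Code: AWGN Broadcast Channel with Feedback}\label{sec:main}

\subsection{Code Design Based on Least Squares}

Let $A=\diag(a_1,\ldots,a_k)$, where the $a_j\in\mathbb C$ are distinct and $|a_j|>1$. Put
\begin{equation}\label{eq:W}
v_t=A^{-t}B,\qquad
W=\sum_{t\ge1}v_tv_t'=\Big[\frac1{a_j\bar a_l-1}\Big]_{j,l}.
\end{equation}
The columns $v_1,\ldots,v_k$ form a Vandermonde matrix with distinct nonzero nodes $1/a_j$, so $W$ is positive definite. Define
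\[
G=W^{-1}.
\]
For $z\in\mathbb C^k$, the waveform $x_t=-v_t'Gz$ solves $\sum_{t\ge1}v_tx_t=-z$. Its energy is
\begin{equation}\label{eq:energy}
\sum_{t\ge1}|v_t'Gz|^2=z'GWGz=z'Gz .
\end{equation}
Since $v_{m+t}=A^{-m}v_t$, we also have, for $m\ge0$,
\begin{equation}\label{eq:tail}
W-\sum_{t=1}^{m}v_tv_t'=A^{-m}W(A')^{-m}.
\end{equation}

Let $\Theta_j\in\mathbb C$ be a point representing $M_j$, and write $\Zv_0:=\Tv=(\Theta_1,\ldots,\Theta_k)^T$. The code is as follows.
\begin{enumerate}
\item Encoder: knowing $\Zv_s=\Yv_s-BX_s$ for $1\le s<i$, the sender transmits
\begin{equation}\label{eq:enc}
X_i=-\sum_{s=0}^{i-1}v_{i-s}'G\Zv_s .
\end{equation}
\item Decoders: receiver $j$ computes the $j$th entry of
\begin{equation}\label{eq:dec}
\hat\Tv=-\sum_{i=1}^nA^{-i}\Yv_i ,
\end{equation}
which involves only its own outputs, and selects the nearest message point.
\end{enumerate}

\begin{lem}\label{lem:code}
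The code satisfies
\begin{align}
\sum_{i=1}^n\E|X_i|^2&\le\E(\Tv'G\Tv)+n\tr(GK_z),\label{eq:power}\\
A^n(\Tv-\hat\Tv)&=W\sum_{s=0}^n(A')^{-(n-s)}G\Zv_s .\label{eq:error}
\end{align}
\end{lem}
\begin{IEEEproof}
The $\Zv_s$ are independent and have mean zero for $s\ge1$, so the terms of~\eqref{eq:enc} are orthogonal. By~\eqref{eq:energy},
\[
\sum_{i=1}^n\E|X_i|^2=\sum_{s=0}^{n-1}\sum_{t=1}^{n-s}\E|v_t'G\Zv_s|^2
\le\sum_{s=0}^{n-1}\E(\Zv_s'G\Zv_s),
\]
which gives~\eqref{eq:power}. Next, using $v_i=A^{-s}v_{i-s}$ and $WG=I$,
\begin{align*}
\Tv-\hat\Tv&=\sum_{s=0}^nA^{-s}\Zv_s+\sum_{i=1}^nv_iX_i\\
&=\sum_{s=0}^nA^{-s}\Big(W-\sum_{t=1}^{n-s}v_tv_t'\Big)G\Zv_s .
\end{align*}
Substituting~\eqref{eq:tail} with $m=n-s$ gives~\eqref{eq:error}.
\end{IEEEproof}

\subsection{Performance and Relation to the LQG Code}

\begin{thm}[{\cite[Theorem 1]{AMF}}]\label{thm:main}
For every $A$ as above and every $K_z$, the rate vector $(\log|a_1|,\ldots,\log|a_k|)$ is achievable with power
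\[
\tr(GK_z)=CK_sC' .
\]
Here $G$ is the only positive definite solution of the DARE
\begin{equation}\label{eq:dare}
G=A'GA-A'GB(B'GB+1)^{-1}B'GA ,
\end{equation}
the row vector $C=(B'GB+1)^{-1}B'GA$ places all eigenvalues of $A-BC$ inside the unit circle, and $K_s$ is the only solution of
\begin{equation}\label{eq:dale}
K_s=(A-BC)K_s(A-BC)'+K_z .
\end{equation}
\end{thm}

The algebraic assertions are collected in the next lemma. The achievability argument does not depend on it.

\begin{lem}\label{lem:dare}
The only positive definite solution of~\eqref{eq:dare} is $W^{-1}$. The matrix $F=A-BC$ has eigenvalues $1/\bar a_j$, and $CF^{t-1}=v_t'G$ for $t\ge1$. Equation~\eqref{eq:dale} has exactly one solution, and it satisfies $CK_sC'=\tr(GK_z)$.
\end{lem}
\begin{IEEEproof}
For positive definite $H$, the Sherman--Morrison formula reads
\[
H-HB(B'HB+1)^{-1}B'H=(H^{-1}+BB')^{-1}.
\]
So $H$ solves~\eqref{eq:dare} if and only if $H=A'(H^{-1}+BB')^{-1}A$, that is, $AH^{-1}A'=H^{-1}+BB'$. Entrywise this says $(a_j\bar a_l-1)(H^{-1})_{jl}=1$, or $H^{-1}=W$.

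Equation~\eqref{eq:dare} and the definition of $C$ can be written as $G=A'GF$ and $C=B'GF$. Hence $F=G^{-1}(A')^{-1}G$ and $CF^{t-1}=B'(A')^{-t}G=v_t'G$. As $F^t\to0$ geometrically, iterating~\eqref{eq:dale} shows that its only solution is $K_s=\sum_{t\ge0}F^tK_z(F')^t$. By~\eqref{eq:energy}, $CK_sC'=\sum_{t\ge1}\E|v_t'G\Zv_1|^2=\tr(GK_z)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Message $M_j$ takes $O(|a_j|^{2n})$ values, whether the block has $n$ complex uses or $2n$ or $2n+1$ real uses. Represent these values by distinct points of a square grid centered at the origin, with $O(|a_j|^n)$ points per side and spacing $n^{1/4}|a_j|^{-n}$. Then $\|\Tv\|=O(n^{1/4})$, so by~\eqref{eq:power} the average power is at most $\tr(GK_z)+O(n^{-1/2})$.

Let $\beta=\max_j|a_j|^{-1}<1$. By the triangle inequality, the root mean square norm of~\eqref{eq:error} is at most
\[
\|W\|\,\|G\|\Big(\beta^nO(n^{1/4})+\frac{\sqrt{\tr K_z}}{1-\beta}\Big)=O(1).
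\]
Receiver $j$ can err only if the $j$th entry of~\eqref{eq:error} has modulus at least $n^{1/4}/2$. By Chebyshev's inequality this has probability $O(n^{-1/2})$, and a union bound over $j$ proves achievability. The other assertions are in Lemma~\ref{lem:dare}.
\end{IEEEproof}

\begin{remark}\label{rem:same}
The LQG encoder of~\cite{AMF} is given by $\Sv_1=\Tv$, $\Sv_{i+1}=A\Sv_i+\Yv_i$, and $X_i=-C\Sv_i$. Thus $\Sv_{i+1}=F\Sv_i+\Zv_i$ and $X_i=-\sum_{s=0}^{i-1}CF^{i-s-1}\Zv_s$, which is~\eqref{eq:enc} by Lemma~\ref{lem:dare}. Its estimator is~\eqref{eq:dec}. Our results therefore hold for the LQG code itself. Only the message points differ, and ours attain the rates $\log|a_j|$ exactly, with no back-off.
\end{remark}

\begin{remark}
The proof does not need the optimality of this control~\cite[Lemma 4]{AMF}, but the usual completion of squares recovers it. By~\eqref{eq:dare}, for all $z\in\mathbb C^k$ and $x\in\mathbb C$,
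\begin{multline*}
|x|^2+(Az+Bx)'G(Az+Bx)\\=z'Gz+(B'GB+1)|x+Cz|^2 .
\end{multline*}
So any causal control of finite power satisfies $\E|X_i|^2\ge\tr(GK_z)+q_i-q_{i+1}$, where $q_i=\E(\Sv_i'G\Sv_i)$. If $q_i$ stays bounded, summing over $i$ shows that the asymptotic power is at least $\tr(GK_z)$.
\end{remark}

\begin{example}
Let $k=2$ and $a_1=-a_2=a>1$, and let the noises have unit variances and real correlation $\rho$. Inverting~\eqref{eq:W} gives
\[
G=\frac{a^4-1}{4a^2}\begin{bmatrix}a^2+1&a^2-1\\a^2-1&a^2+1\end{bmatrix}.
\]
Both receivers obtain rate $\log a$ with power $(a^4-1)\big(a^2+1+\rho(a^2-1)\big)/(2a^2)$. This is of order $a^4$ for $\rho>-1$, and of order $a^2$ for $\rho=-1$.
\end{example}

\section{Independent Noises: Power Gain}\label{sec:ind}

Let $K_z=I$, and for $a>1$ choose
\begin{equation}\label{eq:sym}
a_j=a\,e^{2\pi\sqrt{-1}\,(j-1)/k},\qquad j=1,\ldots,k .
\end{equation}

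\begin{thm}[{\cite[Theorem 2]{AMF}}]\label{thm:sym}
For every $P>0$, the equation
\begin{equation}\label{eq:phi}
(1+P\phi)^{k-1}=\Big(1+\frac Pk\phi(k-\phi)\Big)^k
\end{equation}
has exactly one solution $\phi\in[1,k]$. For a suitable $a$ in~\eqref{eq:sym}, the code achieves equal rates with sum $\half\log(1+P\phi)$ and power $P$.
\end{thm}
\begin{IEEEproof}
Put $x=a^2$. The vectors $v_1,\ldots,v_k$ are orthogonal, $\|v_t\|^2=kx^{-t}$, and $v_{t+k}=a^{-k}v_t$. So $W=(1-x^{-k})^{-1}\sum_{t=1}^kv_tv_t'$ has eigenvalues $kx^{-t}/(1-x^{-k})$, $1\le t\le k$, and $\tr G$ equals
\begin{equation}\label{eq:p}
p(x):=\frac{1-x^{-k}}k\sum_{t=1}^kx^t=\frac{(x^k-1)^2}{k(x^k-x^{k-1})}.
\end{equation}
The first expression increases strictly and continuously from $0$ to $\infty$ on $x>1$. Choose the unique $x$ with $p(x)=P$, and set
\begin{equation}\label{eq:phix}
\phi=\frac{x^k-1}{P}=\frac{k}{1+x^{-1}+\cdots+x^{-(k-1)}}\in[1,k].
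\end{equation}
Theorem~\ref{thm:main} gives the sum rate $k\log a=\half\log(1+P\phi)$.

Now take any $\psi\in[1,k]$ and define $y>1$ by $y^k=1+P\psi$. Taking positive $k$th roots, $\psi$ solves~\eqref{eq:phi} if and only if $y^{k-1}=y^k-P\psi^2/k$. As $\psi=(y^k-1)/P$, this says $p(y)=P$. It therefore holds exactly when $y=x$, that is, when $\psi=\phi$.
\end{IEEEproof}

\begin{remark}
Formula~\eqref{eq:phix} also shows that the power gain $\phi$ rises from $1$ to $k$ as $P$ goes from $0$ to $\infty$.
\end{remark}

\section{Correlated Noises: Pre-Log Gain}\label{sec:cor}

\begin{thm}[{cf.~\cite[Theorem 3]{AMF}}]\label{thm:prelog}
On either channel, $\gamma(K_z)\le k-r+1$ whenever $K_z$ has rank $r$. For each $r\in\{1,\ldots,k\}$, the code attains this bound for some $K_z$ of rank $r$. On the complex channel, this $K_z$ can be taken with unit diagonal.
\end{thm}
\begin{IEEEproof}
The upper bound is the cooperation argument of~\cite{AMF}. Let $J$ be a set of receivers whose noise covariance $K_J$ is nonsingular. Put $c_J=\one'K_J^{-1}\one$, where $\one$ is the all-ones vector, and $P_i=\E|X_i|^2$. Since $X_i$ is a function of $(\Mv,\Yv^{i-1})$, on the complex channel
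\begin{align*}
I(\Mv;\Yv_J^n)&\le\sum_{i=1}^n\big(h(\Yv_{J,i})-h(\Zv_{J,i})\big)\\
&\le\sum_{i=1}^n\log\frac{\det(K_J+P_i\one\one')}{\det K_J}\\
&=\sum_{i=1}^n\log(1+c_JP_i).
\end{align*}
On the real channel the last two lines are halved. By Fano's inequality and concavity, any set $T$ of receivers that decode from $\Yv_J^n$ satisfies
\begin{equation}\label{eq:cut}
\sum_{j\in T}R_j\le\half\log(1+c_JP).
\end{equation}
Apply this with $T=J$ to a set of $r$ receivers with linearly independent noises, and then to each of the other $k-r$ receivers alone. Adding the bounds gives $\gamma(K_z)\le k-r+1$.

For achievability, let $m=k-r+1$ and let $u\in\mathbb C^m$ have distinct nonzero entries. The block diagonal matrix $K_z=\diag(uu',I_{r-1})$ has rank $r$. For $P>\max_j|u_j|^2$, apply Theorem~\ref{thm:main} to the first $m$ receivers with $a_j=\sqrt P/u_j$. Then $u=\sqrt P\,v_1$, so the power is $u'Gu=Pg$, where $g=v_1'Gv_1$. Keeping only the first term of~\eqref{eq:energy} with $z=v_1$ gives $g^2\le g$. Hence the power is at most $P$, while the $m$ rates are $\half\log P-\log|u_j|$. This gives pre-log $m$. On the complex channel, take the $u_j$ to be the $m$th roots of unity. On the real channel, take $u_j=j$.
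\end{IEEEproof}

\begin{remark}\label{rem:real}
The model in~\cite{AMF} is introduced with real noises of unit variance, but the extremal covariance constructed there is complex, as is also noted in~\cite{GLSW}. That is the statement recovered above. The real case $r=1$, with unequal variances, is due to~\cite{GLSW}. The distinction is necessary: a real $K_z$ with unit diagonal, rank $r$, and pre-log $k-r+1$ exists if and only if $r\ge k-1$. See the Appendix.
\end{remark}

\section{Conclusion}\label{sec:con}

The LQG code for the AWGN-BC with feedback cancels each noise vector by solving a Vandermonde system in the least squares sense. In this form, its power comes from the energy identity~\eqref{eq:energy} and its reliability from the tail identity~\eqref{eq:tail}. These yield the coding theorem of~\cite{AMF} for all modes $a_j$ and all noise covariances. The power gain and the pre-log gain come from two choices of the modes, one making the Vandermonde columns orthogonal and the other making the first column parallel to the noise.

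\appendix[Proof of the Claim in Remark~\ref{rem:real}]

For $r=k$ and $r=k-1$, use $u=(1)$ and $u=(1,-1)^T$ in the proof of Theorem~\ref{thm:prelog}.

Conversely, let $K_z$ be real with unit diagonal, rank $r<k$, and pre-log $k-r+1$. Choose achievable rate vectors along a sequence $P\to\infty$ such that $R_j/(\half\log(1+P))\to d_j$ for every $j$ and $\sum_jd_j=k-r+1$. By~\eqref{eq:cut}, each $d_j$ is at most $1$, and $r$ receivers with linearly independent noises contribute at most $1$ in total. So any receiver $j$ outside such a set has $d_j=1$. Fix one.

If $|(K_z)_{jl}|<1$, then~\eqref{eq:cut} with $T=J=\{j,l\}$ forces $d_l=0$. Every remaining receiver has noise equal to $Z_{ji}$ or to $-Z_{ji}$. The receivers of each sign share one output, so by~\eqref{eq:cut} they contribute at most $1$ in total. Hence $k-r+1\le2$.

\end{document}
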